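\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\K}{\mathbb K}
\newcommand{\mr}{\mathcal R}
\newcommand{\ma}{\mathcal A}
\newcommand{\mb}{\mathcal B}
\newcommand{\mx}{\mathcal X}
\newcommand{\mi}{\mathcal I}
\newcommand{\ops}{\mathcal L}
\newcommand{\LC}{\mathcal M_l}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\dynsys}{(A,G,\alpha)}
\newcommand{\covrep}{(\pi,U)}
\newcommand{\crosprod}{(A\rtimes_\alpha G)^{\mathcal R}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

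\title{Crossed products of Banach algebras without approximate identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the non-degenerate bounded representations of the crossed product $\crosprod$ are in bijection with the non-degenerate $\mr$-continuous covariant representations of the Banach algebra dynamical system $\dynsys$. Nothing is assumed about the system or about the uniformly bounded class $\mr$. The bijection holds precisely when, after subtracting a continuous character of $G$, the group elements can be approximated by bounded nets from the crossed product in all its non-degenerate representations. Dirksen, de Jeu and Wortel obtained the bijection when $A$ has a bounded left approximate identity and the elements of $\mr$ are non-degenerate. We show that the second hypothesis is redundant and that the first is essentially optimal: for any action of a non-trivial group on an algebra whose products span a dense subspace, the bijection holds for all $\mr$ if and only if $A$ has a bounded left approximate identity. We also find the exact condition on $A$ without the density assumption. If $\mr$ acts on Hilbert spaces, a failure of the bijection can always be detected on a Hilbert space.
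\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of the usefulness of the crossed product of a $C^*$-dynamical system comes from the fact that its non-degenerate involutive representations are exactly the integrated forms of the non-degenerate covariant representations of the system \cite{williams}. An older fact of the same kind identifies the non-degenerate Banach modules over $L^1(G)$ with the uniformly bounded strongly continuous representations of $G$ \cite{johnson}. Dirksen, de Jeu and Wortel \cite{djw} found a common framework for such results. With a Banach algebra dynamical system $\dynsys$ and a uniformly bounded class $\mr$ of continuous covariant representations they associate a Banach algebra $\crosprod$. Their general correspondence theorem \cite[Theorem~8.1]{djw} states that integration is a bijection from the non-degenerate $\mr$-continuous covariant representations onto the non-degenerate bounded representations of $\crosprod$, provided that $A$ has a bounded left approximate identity and all elements of $\mr$ are non-degenerate.

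Later work has kept the approximate identity. The theorem is used with the same hypotheses in \cite{crossedtwo,crossedthree}. Phillips \cite{phillips} adapted the construction to $L^p$-operator algebras, and Delf\'in, Farsi and Packer \cite{dfp} extended it to twisted actions on algebras with a contractive approximate identity. The approximate identity serves to extend representations to a centralizer algebra, as in \cite[Theorem~4.1]{extendart} and \cite[Theorem~4.1]{gardellathiel}. We are not aware of earlier work on whether the correspondence actually requires it.

One might hope that the hypothesis can simply be deleted. This is false, already for a two-dimensional algebra with a right identity and the group of order two (Example~\ref{e:finite}). One might then hope that the correspondence holds exactly when the crossed product has a bounded left approximate identity. This is also false (Example~\ref{e:semigroup}).

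The present paper gives the exact condition. Let $i_G(r)$ be the left centralizer of $\crosprod$ that corresponds to $r\in G$. Our main result, Theorem~\ref{t:main}, holds for every system and every class $\mr$. It says that integration is always injective, and that it is surjective if and only if there is a continuous character $\chi$ of $G$ such that each $i_G(r)-\chi(r)$ is the limit of a bounded net from $\crosprod$. The limit is taken strongly in all non-degenerate representations. When the products in $A$ span a dense subspace, this just means that the corresponding left multiplications converge strongly on $\crosprod$. If the condition holds, then so do all other conclusions of \cite[Theorem~8.1]{djw}, and we obtain the best possible bound for the group representation belonging to a contractive representation of the crossed product. If it fails, then it fails for one canonical representation. Moreover, if $\mr$ acts on Hilbert spaces, or on quotients of subspaces of $L^p$-spaces, then it fails for a contractive representation on a space of the same kind.

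Two consequences concern the algebra $A$ itself. Call a bounded net in a Banach algebra a \emph{universal approximate identity} if it tends strongly to the identity in every non-degenerate representation. This is weaker than being a bounded left approximate identity, and equivalent to it when the products span a dense subspace. Theorem~\ref{t:all_classes} shows that, for any given action of a non-trivial group, the correspondence holds for all $\mr$ if and only if $A$ has a universal approximate identity. Theorem~\ref{t:regular} treats one class at a time. It covers $L^1(G,A)$ and the full and reduced $L^p$-crossed products, and shows that for these the correspondence holds if and only if the completion of $A$ determined by $\mr$ has a universal approximate identity.

\medskip
Let us describe the method. A non-degenerate representation of $\crosprod$ always yields a representation of $A$. It is an integrated form as soon as each $i_G(r)$ acts boundedly in it, because continuity in $r$ then follows from Baire's theorem. We are thus led to ask which left centralizers of a Banach algebra $\ma$ act in all its non-degenerate representations. The answer is found in the largest non-degenerate submodule $Z$ of the dual of the unitization of $\ma$. A centralizer that acts on $Z$ defines an element of the bidual, and the theorems of Goldstine and Mazur turn this element into a bounded net. The character $\chi$ records the action of $G$ on the augmentation functional, which lies in $Z$ exactly when there is no universal approximate identity.

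Several ingredients are familiar. The passage from the bidual to a net is the one in the classical characterization of bounded approximate identities \cite[Proposition~5.1.8]{palmer}. Corollary~\ref{c:uai} is close in spirit to Helemskii's description of bounded approximate identities by flatness of the one-dimensional annihilator module \cite[Chapter~VII]{helemskii}. Coefficient spaces of representations on quotients of subspaces of $L^p$-spaces were studied for groups by Runde \cite{runde}. Section~\ref{subsec:regular} uses Fell's device of tensoring with the regular representation.

\medskip
The sections are arranged as follows.

Section~\ref{sec:prelim} fixes the notation and lists what we use from \cite{djw}.

Section~\ref{sec:centralizers} is about general Banach algebras. It determines the left centralizers that act in all non-degenerate representations, and shows that suitable classes of spaces suffice to test this.

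Section~\ref{sec:back} characterizes the integrated forms among the non-degenerate representations of a crossed product.

Section~\ref{sec:general} contains the main theorem, and Section~\ref{sec:special} contains its consequences for $A$ and the examples.

\medskip
\emph{Reading guide.} The statements in Sections~\ref{sec:general} and~\ref{sec:special} can be read after Section~\ref{sec:prelim} and Definitions~\ref{d:acts}, \ref{d:approximates}, \ref{d:Z} and~\ref{d:stable}. Section~\ref{subsec:classes} is needed only for condition (5) of Theorem~\ref{t:main}.

\medskip
\emph{Perspectives.} Our criterion is sufficient for the correspondence on any class of spaces. The proof that it is necessary for a given class uses subspaces and quotients. We therefore do not know whether, for $p\neq2$, a failure of the correspondence for a class $\mr$ acting on $L^p$-spaces can always be detected on an $L^p$-space itself.

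\section{Preliminaries}\label{sec:prelim}

The scalar field $\K$ is $\mathbb R$ or $\mathbb C$. For a Banach space $X$, we write $X'$ for its dual and $\ops(X)$ for its bounded operators.

\subsection{Algebra representations}

A \emph{representation} of a Banach algebra $\ma$ will always be a bounded homomorphism $T:\ma\to\ops(X)$, where $X$ is a Banach space. It is \emph{non-degenerate} if $T(\ma)X$ spans a dense subspace. We write $\ma^2$ for the span of the products in $\ma$. The algebra $\ma^+=\K\oplus\ma$ is obtained by adjoining an identity, even if $\ma$ has one, and is normed by $\norm{\mu+a}=|\mu|+\norm a$. Representations and automorphisms are extended unitally to $\ma^+$. The algebra $\LC(\ma)$ of \emph{left centralizers} consists of the $L\in\ops(\ma)$ with $L(ab)=(La)b$ for all $a,b\in\ma$.

\subsection{Dynamical systems and crossed products}

A \emph{Banach algebra dynamical system} $\dynsys$ consists of a Banach algebra $A$, a locally compact Hausdorff group $G$ with left Haar measure, and a strongly continuous action $\alpha$ of $G$ by bounded automorphisms of $A$. A \emph{continuous covariant representation} $\covrep$ consists of a representation $\pi$ of $A$ and a strongly continuous representation $U$ of $G$ on the same space, with $U_s\pi(a)U_s^{-1}=\pi(\alpha_s(a))$. It is non-degenerate if $\pi$ is. By the uniform boundedness principle, $\alpha$ and $U$ are bounded on compact sets. The space $C_c(G,A)$ is an algebra, and the \emph{integrated form} $\pi\rtimes U$ is a homomorphism on it, where
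\[
(f*g)(t)=\int_G f(s)\alpha_s(g(s^{-1}t))\,ds,\qquad
\pi\rtimes U(f)x=\int_G\pi(f(s))U_sx\,ds.
\]

A non-empty class $\mr$ of continuous covariant representations is \emph{uniformly bounded} if $\sup_{\covrep\in\mr}\norm\pi<\infty$ and the function $\nu$ below is bounded on compact sets. We put
\[
\nu(r)=\sup\norm{U_r},\qquad \rho(a)=\sup\norm{\pi(a)},\qquad
\sigma(f)=\sup\norm{\pi\rtimes U(f)},
\]
with suprema over $\covrep\in\mr$. The \emph{crossed product}
\[
\mb=\crosprod
\]
is the completion of $C_c(G,A)/\ker\sigma$, with canonical map $q:C_c(G,A)\to\mb$. Likewise, $A^\mr$ is the completion of $A/\ker\rho$. We identify the representations of $A^\mr$ with the $\rho$-bounded representations of $A$.

A continuous covariant representation $\covrep$ is \emph{$\mr$-continuous} if $\pi\rtimes U$ is $\sigma$-bounded. There is then a unique representation $\mi\covrep$ of $\mb$ with $\mi\covrep\circ q=\pi\rtimes U$.

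The system is \emph{involutive} if $\K=\mathbb C$ and $A$ has a bounded involution commuting with $\alpha$. A covariant representation is involutive if it acts on a Hilbert space, $\pi$ is involutive and $U$ is unitary. The class $\mr$ is involutive if its elements are.

The following facts are taken from \cite[Remark~3.3, Proposition~3.4, Corollary~3.6, Proposition~5.3, Theorem~5.6, Propositions~6.4--6.6]{djw}. They are proved there without any assumption on $A$ or on the non-degeneracy of $\mr$.

\begin{prop}\label{p:known}
Let $\mr$ be a uniformly bounded class for $\dynsys$.
\begin{enumerate}
\item We have $\norm b=\sup_{\covrep\in\mr}\norm{\mi\covrep(b)}$ for $b\in\mb$, and $q(C_c(G)\otimes A)$ is dense in $\mb$.
\item The maps $(i_A(a)f)(t)=af(t)$ and $(i_G(r)f)(t)=\alpha_r(f(r^{-1}t))$ commute with right multiplications in $C_c(G,A)$. They induce a continuous covariant representation on $\mb$ by left centralizers, again denoted by $(i_A,i_G)$. If $\covrep$ is $\mr$-continuous and $T=\mi\covrep$, then
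\[
T(i_A(a)b)=\pi(a)T(b),\qquad T(i_G(r)b)=U_rT(b)\qquad(b\in\mb).
\]
\item For $r\in G$, there is $j_G(r)\in\ops(\mb)$ with $(j_G(r)b)c=b(i_G(r)c)$ for all $b,c\in\mb$.
\item If $\covrep$ is non-degenerate, then so is $\mi\covrep$. Closed invariant subspaces and bounded intertwining operators for $\mr$-continuous covariant representations are also such for their images under $\mi$.
\item If the system and $\mr$ are involutive, then $\mb$ is a $C^*$-algebra, and $\mi\covrep$ is involutive whenever $\covrep$ is.
\end{enumerate}
\end{prop}

We say that a net in $C_c(G,X)$ converges \emph{inductively} if it converges uniformly and its supports eventually lie in a fixed compact set. If $X_0$ is a dense subspace of $X$, then every element of $C_c(G,X)$ is an inductive limit of elements of $C_c(G)\otimes X_0$ \cite[Lemma~1.87]{williams}.

Finally, $V$ will run through the neighbourhoods of $e$ inside a fixed compact neighbourhood, ordered by reverse inclusion. We choose $z_V\geq0$ in $C_c(G)$ with support in $V$ and integral one, and we put $N=\inf_V\sup_{r\in V}\nu(r)$.

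\section{Centralizer algebras and approximate identities}\label{sec:centralizers}

In this section $\ma$ is an arbitrary Banach algebra. The results will be applied to $A$, to $A^\mr$ and to $\mb$.

\subsection{Centralizers acting in a representation}

\begin{defn}\label{d:acts}
Let $T$ be a non-degenerate representation of $\ma$ on $X$. We say that $L\in\LC(\ma)$ \emph{acts in} $T$ if there is $\ov T(L)\in\ops(X)$ such that $\ov T(L)T(a)=T(La)$ for all $a\in\ma$.
\end{defn}

By non-degeneracy, $\ov T(L)$ is unique. The centralizers acting in $T$ form a unital algebra, on which $\ov T$ is a unital homomorphism. If $L$ acts in $S$ and in $T$, and the bounded operator $\Phi$ satisfies $\Phi T(a)=S(a)\Phi$ for all $a$, then
\begin{equation}\label{e:intertwine}
\Phi\,\ov T(L)=\ov S(L)\,\Phi,
\end{equation}
since both sides agree on the vectors $T(a)x$.

\begin{defn}\label{d:approximates}
A net $(c_i)$ in $\ma^+$ \emph{approximates} $L\in\LC(\ma)$ if it is bounded and $T(c_ia)\to T(La)$ strongly, for every $a\in\ma$ and every non-degenerate representation $T$. We let $\kappa(L)\in[0,\infty]$ be the infimum of $\sup_i\norm{c_i}$ over all such nets. A net in $\ma$ that approximates the identity operator is a \emph{universal approximate identity} of $\ma$.
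\end{defn}

\begin{lemma}\label{l:basic}
Let $(c_i)$ be a bounded net in $\ma^+$, and let $L\in\LC(\ma)$.
\begin{enumerate}
\item If $(c_i)$ approximates $L$, then $L$ acts in every non-degenerate representation $T$, and $T(c_i)\to\ov T(L)$ strongly.
\item If $c_ia\to La$ for all $a\in\ma$, then $(c_i)$ approximates $L$. The converse holds if $\ma^2$ is dense in $\ma$.
\end{enumerate}
In particular, a bounded left approximate identity is a universal approximate identity, and the two notions coincide if $\ma^2$ is dense.
\end{lemma}

\begin{proof}
The bounded net $(T(c_i))$ converges on the total set of vectors $T(a)x$, and this gives (1). The first statement in (2) is clear. If $\ma^2$ is dense, then the left regular representation is non-degenerate. Hence $c_iab\to L(ab)$ for $a,b\in\ma$, and boundedness of the net completes the proof.
\end{proof}

\subsection{The coefficient module}

We let $\ma$ act contractively on $(\ma^+)'$ by $(a\cdot\omega)(c)=\omega(ca)$. The functional $\eps(\mu+a)=\mu$ satisfies $a\cdot\eps=0$ for all $a\in\ma$.

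\begin{defn}\label{d:Z}
Let $Z=Z(\ma)$ be the closed span of all closed invariant subspaces of $(\ma^+)'$ on which $\ma$ acts non-degenerately. We write $T_Z$ for the representation of $\ma$ on $Z$.
\end{defn}

Clearly $T_Z$ is contractive and non-degenerate. If $\ma^2$ is dense, then $Z$ is just the closed span of $\ma\cdot(\ma^+)'$.

For a representation $T$ on $X$, and $x\in X$, $x'\in X'$, the \emph{coefficient} $\omega_{x,x'}\in(\ma^+)'$ is given by $\omega_{x,x'}(c)=\langle T(c)x,x'\rangle$. The map $x\mapsto\omega_{x,x'}$ is bounded, and $\omega_{T(a)x,x'}=a\cdot\omega_{x,x'}$. If $T$ is non-degenerate, then $\ma$ acts non-degenerately on the closure of its range. Thus \emph{all coefficients of non-degenerate representations belong to $Z$}.

\begin{lemma}\label{l:net}
Let $L\in\LC(\ma)$, and suppose that $m\in(\ma^+)''$ satisfies
\begin{equation}\label{e:m}
m(a\cdot\zeta)=\zeta(La)\qquad(a\in\ma,\ \zeta\in Z).
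\end{equation}
Then $L$ is approximated by a net of the form $(m(\eps)+a_i)$, with $a_i\in\ma$, which is bounded by $\norm m$.
\end{lemma}

\begin{proof}
Write $m=(\mu,m_0)$ in $(\ma^+)''=\K\oplus_1\ma''$, so that $\mu=m(\eps)$. By Goldstine's theorem, $m$ is the weak$^*$ limit of a net $(d_j)$ in the convex set
\[
D=\{\mu+a:a\in\ma,\ \norm a\leq\norm{m_0}\}.
\]
If $T$ is non-degenerate, then $\omega_{x,x'}\in Z$, and therefore
\[
\langle T(d_ja)x,x'\rangle=(a\cdot\omega_{x,x'})(d_j)\to
m(a\cdot\omega_{x,x'})=\langle T(La)x,x'\rangle.
\]
Hence $T(d_ja-La)x\to0$ weakly. Now take finitely many triples $(T_k,a_k,x_k)$ and $n\geq1$. Mazur's theorem, applied in the direct sum of the spaces, gives $c\in D$ with $\norm{T_k(ca_k-La_k)x_k}<1/n$ for all $k$. The functions $c\mapsto\norm{T(ca-La)x}$ on $D$ form a set. Choosing such a $c$ for each finite subset of this set and each $n$, we obtain the required net.
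\end{proof}

\begin{theorem}\label{t:centralizers}
For $L\in\LC(\ma)$, the following are equivalent:
\begin{enumerate}
\item $L$ acts in every non-degenerate representation of $\ma$;
\item $L$ acts in $T_Z$;
\item $L$ is approximated by a net in $\ma^+$.
\end{enumerate}
In that case, $L-\mu$ is approximated by a net in $\ma$ for some $\mu\in\K$. Moreover, $\norm{\ov T_Z(L)}=\kappa(L)$, and $\norm{\ov T(L)}\leq\max(1,\norm T)\,\kappa(L)$ for every non-degenerate $T$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:basic}, (3) implies (1), and it gives the estimate for $\ov T(L)$ because $\norm{T(c)}\leq\max(1,\norm T)\norm c$ on $\ma^+$. Trivially (1) implies (2).

Assume (2). The functional $\zeta\mapsto(\ov T_Z(L)\zeta)(1)$ on $Z$ has norm at most $\norm{\ov T_Z(L)}$. Let $m$ be a norm preserving extension to $(\ma^+)'$. Then
\[
m(a\cdot\zeta)=((La)\cdot\zeta)(1)=\zeta(La)\qquad(a\in\ma,\ \zeta\in Z).
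\]
Lemma~\ref{l:net} gives (3), the statement about $\mu=m(\eps)$, and $\kappa(L)\leq\norm{\ov T_Z(L)}$. The reverse inequality holds because $T_Z$ is contractive.
\end{proof}

\begin{corol}\label{c:uai}
The following are equivalent:
\begin{enumerate}
\item $\ma$ has a universal approximate identity;
\item if $T$ is a non-degenerate representation and $T(\ma)x=0$, then $x=0$;
\item $\eps\notin Z$.
\end{enumerate}
If these conditions fail, and $L-\mu$ is approximated by a net in $\ma$, then $\ov T_Z(L)\eps=\mu\eps$.
\end{corol}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Assume (3). Since $Z$ is closed, the functional $\zeta+t\eps\mapsto\zeta(1)$ on $Z\oplus\K\eps$ is bounded. Any bounded extension $m$ satisfies $m(\eps)=0$, and it satisfies \eqref{e:m} with $L$ the identity. Lemma~\ref{l:net} gives (1).

Finally, if $\eps\in Z$ and the net $(a_i)$ in $\ma$ approximates $L-\mu$, then $\ov T_Z(L-\mu)\eps=\lim a_i\cdot\eps=0$.
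\end{proof}

\subsection{Classes of spaces}\label{subsec:classes}

The space $Z$ will usually have poor geometric properties. We now show that it can be replaced with better test spaces whenever $\ma$ itself acts on such spaces.

\begin{defn}\label{d:stable}
Let $1\leq p<\infty$. A class $\mx$ of Banach spaces is \emph{$p$-stable} if it contains $\K$ and is closed under isometric isomorphisms, closed subspaces, quotients, finite and countable $\ell^p$-sums, and ultraproducts.
\end{defn}

The Hilbert spaces form a $2$-stable class, and the quotients of subspaces of $L^p$-spaces form a $p$-stable class; see \cite{heinrich} and \cite[Section~1]{runde}. For the rest of this section, $\mx$ is $p$-stable, and an \emph{$\mx$-representation} is a contractive representation on a space from $\mx$. We assume that
\begin{equation}\label{e:norming}
\norm a=\sup\{\norm{T(a)}:T\text{ is an $\mx$-representation}\}\qquad(a\in\ma).
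\end{equation}

\begin{lemma}\label{l:all_coefficients}
Assume \eqref{e:norming}. Every $\omega\in(\ma^+)'$ is a coefficient $\omega_{x,x'}$ of a possibly degenerate $\mx$-representation, with $\norm x\leq1$ and $\norm{x'}\leq3\norm\omega$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of coefficients of $\mx$-representations with $\norm x,\norm{x'}\leq1$. It is balanced. It is convex, since $t\omega_{x,x'}+(1-t)\omega_{y,y'}$ is the coefficient of the $\ell^p$-sum for
\[
\bigl(t^{1/p}x,(1-t)^{1/p}y\bigr)\quad\text{and}\quad
\bigl(t^{1-1/p}x',(1-t)^{1-1/p}y'\bigr).
\]
It is weak$^*$ closed, since the limit of a net in $\Omega$ is a coefficient of an ultraproduct of the corresponding representations. For $c=\mu+a$, the zero representation on $\K$ and \eqref{e:norming} give
\[
\sup_{\omega\in\Omega}|\omega(c)|\geq\max(|\mu|,\norm a-|\mu|)\geq\norm c/3.
\]
By the bipolar theorem, $\Omega$ contains the closed ball of radius $1/3$.
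\end{proof}

\begin{prop}\label{p:nd_coefficients}
Assume \eqref{e:norming}. Let $\zeta\in Z$ and $\delta>0$. Then $\zeta$ is a coefficient $\omega_{y,y'}$ of a non-degenerate $\mx$-representation, with $\norm y\leq1$ and $\norm{y'}\leq3\norm\zeta+\delta$.
\end{prop}

\begin{proof}
A \emph{block} for $\omega\in Z$ is an $\mx$-representation $T$ on a space $X$, together with $x\in X$ and $x'\in X'$, such that $T(\ma^+)x$ is dense in $X$ and $\omega_{x,x'}=\omega$. Let $s,t>0$ with $st\geq3\norm\omega$. By Lemma~\ref{l:all_coefficients}, rescaling and restriction, $\omega$ has a block with $\norm x\leq s$ and $\norm{x'}\leq t$.

We construct blocks $(T_j,X_j,x_j,x_j')$ for elements $\zeta_j\in Z$, numbered $j=0,1,\dots$ in the order in which they are chosen. Start with $\zeta_0=\zeta$, $\norm{x_0}\leq1$ and $\norm{x_0'}\leq3\norm\zeta$. Enumerate the pairs of integers $j\geq0$, $n\geq1$ as $(j_l,n_l)_{l\geq1}$, in such a way that $j_l<l$. At step $l$ there are at least $l$ blocks, so $\zeta_{j_l}$ has been defined. Since $T_Z$ is non-degenerate, we can write
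\begin{equation}\label{e:relation}
\zeta_{j_l}=a_1\cdot\omega_1+\dots+a_k\cdot\omega_k+\omega,
\qquad \norm\omega\leq\frac{2^{-l}\delta}{6n_l},
\end{equation}
with $a_1,\dots,a_k\in\ma$ and $\omega_1,\dots,\omega_k,\omega\in Z$. Add a block for $\omega$ whose vector has norm at most $1/n_l$ and whose functional has norm at most $2^{-l-1}\delta$. Also add blocks for $\omega_1,\dots,\omega_k$ whose functionals have norms with sum at most $2^{-l-1}\delta$. The vectors in these last blocks may be large.

Let $X$ be the $\ell^p$-sum of all $X_j$, with the direct sum representation. The $x_j'$ define $x'\in X'$ with $\norm{x'}\leq3\norm\zeta+\delta$. The map $\Phi(x)=\omega_{x,x'}$ is a bounded module map from $X$ to $(\ma^+)'$, and $\Phi(x_j)=\zeta_j$. Put $Y=X/\ker\Phi\in\mx$. Since $x'$ vanishes on $\ker\Phi$, it induces $y'\in Y'$ of the same norm, and $\zeta=\omega_{y,y'}$ for the class $y$ of $x_0$.

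The relation \eqref{e:relation} also holds in $Y$ between the classes of the corresponding vectors. So the class of $x_{j_l}$ lies within $1/n_l$ of the span of $\ma\cdot Y$. Hence the classes of all $x_j$ lie in the closed span of $\ma\cdot Y$. They generate $Y$ as a closed $\ma^+$-module, so the representation on $Y$ is non-degenerate.
\end{proof}

\begin{theorem}\label{t:classes}
Let $\mx$ be a $p$-stable class for which \eqref{e:norming} holds. If $L\in\LC(\ma)$ acts in every non-degenerate $\mx$-representation, then it acts in every non-degenerate representation.
\end{theorem}

\begin{proof}
In this proof, $T$ runs through the non-degenerate $\mx$-representations. First, $C=\sup_T\norm{\ov T(L)}$ is finite. Otherwise there would be a sequence $(T_n)$ with $\norm{\ov T_n(L)}\to\infty$, and by \eqref{e:intertwine} $L$ could not act in its $\ell^p$-sum.

Next, $\omega_{x,x'}=0$ implies $\langle\ov T(L)x,x'\rangle=0$. Indeed, let $X_x$ be the closure of $T(\ma^+)x$. Applying \eqref{e:intertwine} to the quotient map $X\to X/X_x$ shows that $\ov T(L)x\in X_x$, and $x'$ vanishes on $X_x$.

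We apply this to finite $\ell^p$-sums and use Proposition~\ref{p:nd_coefficients}. It follows that
\[
m(\omega_{x,x'})=\langle\ov T(L)x,x'\rangle
\]
is a well-defined linear functional on $Z$, of norm at most $3C$. Furthermore,
\[
m(a\cdot\omega_{x,x'})=\langle\ov T(L)T(a)x,x'\rangle=\omega_{x,x'}(La).
\]
Extend $m$ to $(\ma^+)'$ and apply Lemmas~\ref{l:net} and~\ref{l:basic}.
\end{proof}

\section{Representations: from the crossed product to the system}\label{sec:back}

We return to an arbitrary system $\dynsys$, a uniformly bounded class $\mr$, and $\mb=\crosprod$. The following identity is obtained in \cite[Theorem~7.2]{djw} under the two hypotheses that we wish to avoid.

\begin{lemma}\label{l:regular}
For $f\in C_c(G,A)$ and $b\in\mb$,
\[
q(f)b=\int_G i_A(f(s))i_G(s)b\,ds.
\]
\end{lemma}

\begin{proof}
Let $\covrep\in\mr$ and $T=\mi\covrep$. By Proposition~\ref{p:known}(2), $T$ maps the right hand side to $\int_G\pi(f(s))U_sT(b)\,ds=T(q(f)b)$. These representations separate the points of $\mb$, by Proposition~\ref{p:known}(1).
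\end{proof}

\begin{prop}\label{p:algebra}
For $a\in A$, the net $(q(z_V\otimes a))$ approximates $i_A(a)$. If $T$ is a non-degenerate representation of $\mb$, then $\pi=\ov T\circ i_A$ is a non-degenerate representation of $A$, and $\norm{\pi(a)}\leq N\norm T\rho(a)$. If $A^2$ is dense in $A$, then $\mb^2$ is dense in $\mb$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:regular}, for $z\in C_c(G)$ and $b\in\mb$,
\begin{equation}\label{e:tensor}
q(z\otimes a)b=i_A(a)\int_G z(s)i_G(s)b\,ds.
\end{equation}
Since $i_G$ is strongly continuous, $q(z_V\otimes a)b\to i_A(a)b$. Also $\norm{q(z_V\otimes a)}\leq\rho(a)\sup_V\nu$. Lemma~\ref{l:basic} now gives the first statement, and shows that $\pi$ is a representation satisfying the estimate.

The vectors $T(q(z\otimes a))T(b)x$ span a dense subspace of the representation space. By \eqref{e:tensor} each of them lies in the range of $\pi(a)$, so $\pi$ is non-degenerate. The last statement follows from $q(z\otimes aa')=\lim_Vq(z_V\otimes a)q(z\otimes a')$.
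\end{proof}

\begin{corol}\label{c:inherit}
If $A$ has a universal approximate identity, then so has $A^\mr$. If $A^\mr$ has one, then so has $\mb$.
\end{corol}

\begin{proof}
The first statement holds because non-degenerate representations of $A^\mr$ are non-degenerate representations of $A$. For the second, let $T$ be a non-degenerate representation of $\mb$, and suppose that $T(\mb)x=0$. By Proposition~\ref{p:algebra}, $\pi=\ov T\circ i_A$ is a non-degenerate representation of $A^\mr$, and $\pi(a)x=\lim_VT(q(z_V\otimes a))x=0$ for all $a\in A$. Hence $x=0$, and Corollary~\ref{c:uai} applies.
\end{proof}

Thus the algebra can always be recovered. The next result shows that the only possible obstruction is the boundedness of the individual group elements.

\begin{prop}\label{p:range}
Let $T$ be a non-degenerate representation of $\mb$ on $X$. There is a non-degenerate $\mr$-continuous covariant representation $\covrep$ with $\mi\covrep=T$ if and only if $i_G(r)$ acts in $T$ for every $r\in G$. In that case, $\covrep=(\ov T\circ i_A,\ov T\circ i_G)$.
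\end{prop}

\begin{proof}
The necessity and the formula follow from Proposition~\ref{p:known}(2). Conversely, suppose that each $i_G(r)$ acts in $T$, and define $\covrep$ by the formula. This is a covariant pair because $\ov T$ is a unital homomorphism, and $\pi$ is bounded and non-degenerate by Proposition~\ref{p:algebra}.

Let $X_0$ be the span of $T(\mb)X$. Since $U_rT(b)x=T(i_G(r)b)x$, the map $r\mapsto U_ry$ is continuous for $y\in X_0$. As $X_0$ is dense, $r\mapsto\norm{U_r}$ is lower semicontinuous. By Baire's theorem it is bounded on a non-empty open set. By submultiplicativity it is bounded on every translate of that set. So $U$ is locally bounded, and hence strongly continuous on $X$.

Finally, Lemma~\ref{l:regular} gives
\[
\pi\rtimes U(f)\,T(b)x=\int_GT\bigl(i_A(f(s))i_G(s)b\bigr)x\,ds=T(q(f))\,T(b)x.
\]
Therefore $\pi\rtimes U=T\circ q$. In particular, $\covrep$ is $\mr$-continuous.
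\end{proof}

\section{Representations: general correspondence}\label{sec:general}

From now on, we regard $\mi$ as a map from the non-degenerate $\mr$-continuous covariant representations of $\dynsys$ to the non-degenerate representations of $\mb$. It does not change the underlying space. So if it is a bijection, then it restricts to a bijection for every class of Banach spaces.

\begin{theorem}[General correspondence theorem, exact form]\label{t:main}
Let $\dynsys$ be a Banach algebra dynamical system, let $\mr$ be a non-empty uniformly bounded class of continuous covariant representations, and let $\mb=\crosprod$. Then $\mi$ is injective, and the following are equivalent:
\begin{enumerate}
\item $\mi$ is a bijection;
\item the representation $T_Z$ of $\mb$ on $Z=Z(\mb)$ is in the range of $\mi$;
\item for every $r\in G$, the centralizer $i_G(r)$ is approximated by a net in $\mb^+$;
\item there is a continuous homomorphism $\chi:G\to\K\setminus\{0\}$ such that, for every $r\in G$, the centralizer $i_G(r)-\chi(r)$ is approximated by a net in $\mb$.
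\end{enumerate}
If $\mx$ is a $p$-stable class containing the spaces on which the elements of $\mr$ act, then these are also equivalent to:
\begin{enumerate}
\item[(5)] every non-degenerate contractive representation of $\mb$ on a space from $\mx$ is in the range of $\mi$.
\end{enumerate}
If $\mb$ has a universal approximate identity, then \textup{(4)} holds with every $\chi$. Otherwise it holds with at most one $\chi$.

Suppose that the equivalent conditions hold. Then $\mi$ and its inverse preserve the closed invariant subspaces and the bounded intertwining operators. If $T=\mi\covrep$, then
\[
\norm{\pi(a)}\leq N\norm T\rho(a),\qquad
\norm{U_r}\leq\max(1,\norm T)\,\kappa(i_G(r)).
\]
For $T=T_Z$, the second estimate is an equality for all $r\in G$.

If the system and $\mr$ are involutive, then the conditions hold, and $\mi$ and its inverse preserve the property of being involutive.
\end{theorem}

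\begin{proof}
Injectivity is contained in Proposition~\ref{p:range}. That proposition and Theorem~\ref{t:centralizers} give the equivalence of (1), (2) and (3). Clearly (4) implies (3), and (1) implies (5). By Proposition~\ref{p:known}(1), a class $\mx$ as in the statement satisfies \eqref{e:norming} for $\mb$. Hence (5) implies (1), by Proposition~\ref{p:range} and Theorem~\ref{t:classes}.

Suppose that $\mb$ has a universal approximate identity $(u_i)$. For non-degenerate $T$ and $b\in\mb$, Proposition~\ref{p:known}(3) gives
\[
T\bigl((j_G(r)u_i)b\bigr)=T(u_i)T(i_G(r)b)\to T(i_G(r)b)
\]
strongly. So $(j_G(r)u_i-\chi(r)u_i)$ approximates $i_G(r)-\chi(r)$, for any $\chi$.

Suppose that $\mb$ has no universal approximate identity, so that $\eps\in Z$, and assume (1). Write $T_Z=\mi\covrep$. By Theorem~\ref{t:centralizers}, for each $r$ there is a scalar $\chi(r)$ such that $i_G(r)-\chi(r)$ is approximated by a net in $\mb$. By Corollary~\ref{c:uai},
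\[
U_r\eps=\chi(r)\eps.
\]
This determines $\chi(r)$. Since $U$ is a strongly continuous representation, it also shows that $\chi$ is a continuous homomorphism into $\K\setminus\{0\}$. Thus (1) implies (4) in both cases, and the statements about $\chi$ are proved.

Now assume the conditions, and let $T=\mi\covrep$. By Proposition~\ref{p:algebra} and (3), each $\pi(a)$ and each $U_r$ is a strong limit of operators from $T(\mb^+)$. Hence a closed subspace that is invariant for $T$ is invariant for $\covrep$. Intertwining operators are preserved by \eqref{e:intertwine}. The opposite directions are in Proposition~\ref{p:known}(4). The estimates, and the equality for $T_Z$, come from Proposition~\ref{p:algebra} and Theorem~\ref{t:centralizers}.

In the involutive case $\mb$ is a $C^*$-algebra, so it has a bounded approximate identity and (4) holds. For $b,c\in\mb$ we have
\[
b^*(i_A(a)c)=(i_A(a^*)b)^*c,\qquad b^*(i_G(r)c)=(i_G(r^{-1})b)^*c,
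\]
because these identities hold after applying $\mi\covrep$ for any $\covrep\in\mr$. If $T=\mi\covrep$ is non-degenerate and involutive, then applying $T$ to them gives $\pi(a)=\pi(a^*)^*$ and $U_r=U_{r^{-1}}^*$. The converse is in Proposition~\ref{p:known}(5).
\end{proof}

\begin{remark}
If $A^2$ is dense in $A$, then the criterion can be stated inside $\mb$. By Proposition~\ref{p:algebra} and Lemma~\ref{l:basic}, condition (4) then asks, for each $r\in G$, for a bounded net $(b_i)$ in $\mb$ such that
\[
\norm{b_ic+\chi(r)c-i_G(r)c}\to0\qquad(c\in\mb).
\]
\end{remark}

\begin{remark}
By Corollary~\ref{c:inherit}, the conditions hold whenever $A$ has a bounded left approximate identity. So Theorem~\ref{t:main} contains \cite[Theorem~8.1]{djw}, without the assumption that the elements of $\mr$ are non-degenerate. It also removes the approximate identity from the involutive correspondence in \cite[Theorem~9.3]{djw}. There $N\leq1$, $\norm T\leq1$ and $\rho(a)\leq\norm a$, so the recovered representation $\pi$ is contractive, as required.
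\end{remark}

\section{Representations: special correspondences}\label{sec:special}

For the trivial group, condition (3) of Theorem~\ref{t:main} is always satisfied. For all other groups, we now translate the criterion into conditions on the algebra.

\subsection{All classes at once}

\begin{theorem}\label{t:all_classes}
Let $\dynsys$ be a Banach algebra dynamical system with $G\neq\{e\}$. The following are equivalent:
\begin{enumerate}
\item $A$ has a universal approximate identity;
\item $\mi$ is a bijection for every uniformly bounded class $\mr$;
\item $\mi$ is a bijection whenever $\mr$ consists of one non-degenerate continuous covariant representation;
\item for every non-degenerate continuous covariant representation $\covrep$, each closed subspace that is invariant for $\pi\rtimes U$ is invariant for $U$.
\end{enumerate}
If $A^2$ is dense in $A$, then they hold if and only if $A$ has a bounded left approximate identity.
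\end{theorem}

\begin{proof}
By Corollary~\ref{c:inherit} and Theorem~\ref{t:main}, (1) implies (2). Trivially (2) implies (3). To deduce (4) from (3), apply Theorem~\ref{t:main} with $\mr=\{\covrep\}$. The final statement follows from Lemma~\ref{l:basic}.

Suppose that (1) fails. Then $\eps\in Z=Z(A)$, by Corollary~\ref{c:uai}. We construct a representation that violates (4). For $F\in C_c(G,Z)$, put
\[
\norm F=\sup_{s\in G}\norm{F(s)\circ\alpha_s^{-1}},
\]
where the norm on the right is that of $(A^+)'$, and define
\[
(\pi(a)F)(s)=\alpha_s^{-1}(a)\cdot F(s),\qquad (U_rF)(s)=F(r^{-1}s).
\]
This pair is covariant. The identity $(\alpha_s^{-1}(a)\cdot\zeta)\circ\alpha_s^{-1}=a\cdot(\zeta\circ\alpha_s^{-1})$ shows that $\pi$ is contractive. Also $\norm{U_r}\leq\max(1,\norm{\alpha_r^{-1}})$. Since $\alpha$ is bounded on compact sets, inductive convergence implies convergence in this norm. Hence $\covrep$ extends to a continuous covariant representation on the completion $X$ of $C_c(G,Z)$.

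We check that $\pi$ is non-degenerate. The functions $z\otimes(a\cdot\zeta)$, with $z\in C_c(G)$, $a\in A$ and $\zeta\in Z$, span a dense subspace of $X$. Fix such a function and $\delta>0$. Cover $\supp z$ by finitely many open sets $O_k\ni s_k$ such that $\norm{\alpha_{s^{-1}s_k}(a)-a}<\delta$ for $s\in O_k$. Let $(h_k)$ be a subordinate partition of unity on $\supp z$. Then
\[
\sum_k\pi(\alpha_{s_k}(a))(h_kz\otimes\zeta)
\]
is supported in $\supp z$ and is uniformly within $\delta\norm z_\infty\norm\zeta$ of $z\otimes(a\cdot\zeta)$. This proves non-degeneracy.

Choose $r\neq e$ and a non-zero $z\in C_c(G)$ whose support is disjoint from $r\supp z$. Since $A\cdot\eps=0$, we have $\pi(a)U_s(z\otimes\eps)=0$ for all $a$ and $s$. So the line spanned by $z\otimes\eps$ is invariant for $\pi\rtimes U$. It is not invariant for $U_r$, and therefore (4) fails.
\end{proof}

\subsection{Regular classes}\label{subsec:regular}

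Let $\covrep$ be a continuous covariant representation on $X$. For $f\in C_c(G,A)$ and $F\in C_c(G,X)$, put
\[
(f\cdot F)(t)=\int_G\pi(f(s))U_sF(s^{-1}t)\,ds.
\]
This is the integrated form of the covariant representation on $L^p(G,X)$ obtained by tensoring $\covrep$ with the left regular representation of $G$.

\begin{defn}
Let $1\leq p<\infty$. A uniformly bounded class $\mr$ is \emph{$p$-regular} if there is $K\geq0$ such that $\norm{f\cdot F}_p\leq K\sigma(f)\norm F_p$, for all $\covrep\in\mr$ and all $f$ and $F$ as above.
\end{defn}

A class that is closed under this tensor product is $p$-regular. Examples are the class of all $\covrep$ with $\pi$ contractive and $U$ isometric, and the class of all such pairs on $L^p$-spaces. In both cases one may also require non-degeneracy. This covers the full crossed products.

For the reduced ones, let $\alpha$ be uniformly bounded. A representation $\theta$ of $A$ on $Y$ gives a regular representation on $L^p(G,Y)$, by
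\[
(\pi(a)F)(u)=\theta(\alpha_u^{-1}(a))F(u),\qquad (U_sF)(u)=F(s^{-1}u).
\]
In its tensor product with the regular representation of $G$, the group translates both variables of a function $F(t,u)$. The isometric substitution $t=uv$ turns this into a multiple of $\covrep$. So every uniformly bounded class of such representations is $p$-regular, with $K=1$.

\begin{theorem}\label{t:regular}
Let $\dynsys$ be a Banach algebra dynamical system with $G\neq\{e\}$, and let $\mr$ be $p$-regular. The following are equivalent:
\begin{enumerate}
\item $\mi$ is a bijection;
\item $\crosprod$ has a universal approximate identity;
\item $A^\mr$ has a universal approximate identity.
\end{enumerate}
If $A^2$ is dense in $A$, then ``universal'' can be replaced with ``bounded left'' in \textup{(2)} and \textup{(3)}.
\end{theorem}

\begin{proof}
By Corollary~\ref{c:inherit} and Theorem~\ref{t:main}, (3) implies (2), and (2) implies (1). The last statement follows from Lemma~\ref{l:basic} and Proposition~\ref{p:algebra}.

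Assume (1). Fix $r\neq e$, and let $(\mu_i+b_i)$ be a net in $\mb^+$ that approximates $i_G(r)$. Choose $\xi,\eta\in C_c(G)$ with
\begin{equation}\label{e:xieta}
\xi\eta=0,\qquad\int_G\eta(t)\xi(r^{-1}t)\,dt=1.
\end{equation}
We will construct a bounded map $E:\mb\to A^\mr$ such that $(E(b_i))$ is a universal approximate identity.

\emph{Step 1: a seminorm.} For $h\in C_c(G,A)$ and $a\in A$, put $(ha)(t)=h(t)\alpha_t(a)$. This right action commutes with $i_G(r)$ and with left convolutions. Define
\[
\tau(h)=\sup\Bigl\{\Bigl(\int_G\norm{\pi(h(t))U_tx}^p\,dt\Bigr)^{1/p}:
\covrep\in\mr,\ \norm x\leq1\Bigr\}.
\]
This is a finite seminorm, and inductive convergence implies convergence for $\tau$. If $F(t)=\pi(h(t))U_tx$, then covariance gives
\[
(f\cdot F)(t)=\pi((f*h)(t))U_tx,\qquad U_rF(r^{-1}t)=\pi((i_G(r)h)(t))U_tx.
\]
Consequently,
\begin{equation}\label{e:tau}
\tau(f*h)\leq K\sigma(f)\tau(h),\qquad\tau(i_G(r)h)\leq\nu(r)\tau(h).
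\end{equation}

\emph{Step 2: the map $E$.} Put $W(h)=\int_G\eta(t)\alpha_t^{-1}(h(t))\,dt\in A$. Then $W(ha)=W(h)a$, and
\[
\pi(W(h))x=\int_G\eta(t)U_t^{-1}\pi(h(t))U_tx\,dt.
\]
By H\"older's inequality, $\rho(W(h))\leq K_1\tau(h)$ for some constant $K_1$.

Let $(f\star\xi)(t)=\int_Gf(s)\xi(s^{-1}t)\,ds$. If $F(t)=\xi(t)U_tx$, then $(f\cdot F)(t)=\pi((f\star\xi)(t))U_tx$. By $p$-regularity, $\tau(f\star\xi)\leq K_2\sigma(f)$ for some constant $K_2$. Hence $f\mapsto W(f\star\xi)$ induces a bounded linear map $E:\mb\to A^\mr$.

For $a\in A$, let $h_a(t)=\xi(t)\alpha_t(a)$. Then $f*h_a=(f\star\xi)a$ and $(i_G(r)h_a)(t)=\xi(r^{-1}t)\alpha_t(a)$. Together with \eqref{e:xieta}, this gives
\begin{equation}\label{e:W}
W(h_a)=0,\qquad W(f*h_a)=W(f\star\xi)a,\qquad W(i_G(r)h_a)=a.
\end{equation}

\emph{Step 3: an induced representation.} Let $\theta$ be a non-degenerate representation of $A^\mr$ on $Y$. Give $C_c(G,A)\otimes Y$ the projective seminorm determined by $\tau$ and the norm of $Y$. Divide by the span of the elements $ha\otimes y-h\otimes\theta(a)y$, and let $X$ be the Hausdorff completion of the quotient. By \eqref{e:tau}, the formula
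\[
T(q(f))(h\otimes y)=(f*h)\otimes y
\]
defines a representation $T$ of $\mb$ on $X$.

It is non-degenerate. Indeed, the vectors $h\otimes\theta(a)y=ha\otimes y$ span a dense subspace. With $g_V(s)=z_V(s^{-1})\alpha_s(a)$, we have
\[
(h*g_V)(t)=\Bigl(\int_Gh(ts)z_V(s)\,ds\Bigr)\alpha_t(a),
\]
so $h*g_V\to ha$ inductively. Thus $ha\otimes y=\lim_VT(q(h))(g_V\otimes y)$.

By \eqref{e:tau} again, $h\otimes y\mapsto(i_G(r)h)\otimes y$ defines a bounded operator on $X$. By Proposition~\ref{p:known}(2), this operator is $\ov T(i_G(r))$. By Step~2, $\Psi(h\otimes y)=\theta(W(h))y$ defines a bounded map $\Psi:X\to Y$. Now \eqref{e:W} and Lemma~\ref{l:basic} yield
\[
\theta(E(b_i))\theta(a)y=\Psi\,T(\mu_i+b_i)(h_a\otimes y)
\to\Psi\bigl((i_G(r)h_a)\otimes y\bigr)=\theta(a)y.
\]
The net $(E(b_i))$ is bounded and does not depend on $\theta$. It is therefore a universal approximate identity of $A^\mr$.
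\end{proof}

\begin{corol}
Let $G\neq\{e\}$ act isometrically on $A$, and suppose that $A^2$ is dense in $A$. Then all non-degenerate representations of the twisted convolution algebra $L^1(G,A)$ are integrated forms of non-degenerate continuous covariant representations if and only if $A$ has a bounded left approximate identity.
\end{corol}

\begin{proof}
Let $\mr$ consist of all $\covrep$ with $\pi$ contractive and $U$ isometric. This class is $1$-regular, and $\sigma(f)\leq\norm f_1$. It contains the representation on $L^1(G,A^+)$ given by $(\pi(a)F)(t)=aF(t)$ and $(U_sF)(t)=\alpha_s(F(s^{-1}t))$. Here $\norm{\pi(a)}=\norm a$, and $\pi\rtimes U(f)(z_V\otimes1)\to f$ in the $L^1$-norm. Hence $A^\mr=A$ and $\crosprod=L^1(G,A)$, and Theorem~\ref{t:regular} applies.
\end{proof}

\subsection{Examples}

The first example shows that a right identity cannot replace a left one. The second shows that both alternatives for $\chi$ in Theorem~\ref{t:main} occur, and that regularity cannot be omitted from Theorem~\ref{t:regular}. The third separates the two kinds of approximate identity.

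\begin{example}\label{e:finite}
Let $A$ be the algebra of $2\times2$ matrices whose second column is zero. It has a right identity. Its natural representation $\iota$ on $\K^2$ is non-degenerate and annihilates the second basis vector $e_2$. Let $G=\{\pm1\}$ act trivially, and let $\mr$ consist of $\covrep$ with $\pi=\iota\oplus\iota$ and $U_{-1}(x,y)=(x,-y)$.

The line $\K(e_2,e_2)$ is annihilated by $\mb$, so $\mb$ has a non-degenerate representation on the three-dimensional quotient. If this were an integrated form, then the line would be invariant for $U_{-1}$, by \eqref{e:intertwine}. It is not.
\end{example}

\begin{example}\label{e:semigroup}
Let $A=\ell^1(\mathbb Q_{>0})$ with convolution. Then $A^2$ is dense, but $\norm{u*\delta_1-\delta_1}=\norm u+1$ for all $u\in A$. So $A$ has no universal approximate identity, and $\mi$ is not surjective for any non-trivial group and any $p$-regular class with $A^\mr=A$. Let $\pi$ be the isometric non-degenerate representation of $A$ on $\ell^1(\mathbb Q)$ by convolution. In both cases below, $\alpha$ is trivial and $\mr=\{\covrep\}$, so that $A^\mr=A$.

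First let $G=\mathbb Z$, and let $U_n$ be convolution with $\delta_n$. Then $\mb=\ell^1(\mathbb Q)$ is unital. Hence $\mi$ is a bijection, although $A^\mr$ has no universal approximate identity.

Next let $G=\mathbb R$, let $\chi:\mathbb R\to\K\setminus\{0\}$ be any continuous homomorphism, and let $U_t$ be convolution with $\chi(t)\exp(t\delta_1)$. Each $\pi\rtimes U(f)$ is convolution with an element of $A$, and these elements are dense in $A$. So $\mb=A$ has no universal approximate identity. However, $i_G(t)-\chi(t)$ is multiplication by $\chi(t)(\exp(t\delta_1)-\delta_0)\in A$. Thus $\mi$ is a bijection, and $\chi$ is the unique character in Theorem~\ref{t:main}(4).
\end{example}

\begin{example}
Let $\mathcal K$ be the algebra of compact operators on an infinite-dimensional Hilbert space, let $t$ be a non-compact operator with $t^2=0$, and put $A=\mathcal K+\K t$. Since $A^2\subset\mathcal K$, the algebra $A$ has no left approximate identity. For the same reason, every non-degenerate representation of $A$ restricts to a non-degenerate representation of $\mathcal K$. So the finite rank orthogonal projections form a universal approximate identity of $A$. By Theorem~\ref{t:main} and Corollary~\ref{c:inherit}, the correspondence holds for every action on $A$ and every class $\mr$.
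\end{example}

\begin{thebibliography}{99}

\bibitem{dfp}
A.~Delf\'in, C.~Farsi and J.~Packer, \emph{Twisted crossed products of Banach algebras}, arXiv:2509.24106.

\bibitem{extendart}
S.~Dirksen, M.~de Jeu and M.~Wortel, \emph{Extending representations of normed algebras in Banach spaces}, arXiv:0904.3268.

\bibitem{djw}
S.~Dirksen, M.~de Jeu and M.~Wortel, \emph{Crossed products of Banach algebras.~I}, arXiv:1104.5151.

\bibitem{gardellathiel}
E.~Gardella and H.~Thiel, \emph{Extending representations of Banach algebras to their biduals}, arXiv:1703.00882.

\bibitem{heinrich}
S.~Heinrich, \emph{Ultraproducts in Banach space theory}, J. Reine Angew. Math. \textbf{313} (1980), 72--104.

\bibitem{helemskii}
A.~Ya.~Helemskii, \emph{The homology of Banach and topological algebras}, Kluwer, Dordrecht, 1989.

\bibitem{crossedthree}
M.~de Jeu and M.~Messerschmidt, \emph{Crossed products of Banach algebras.~III}, arXiv:1306.6290.

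\bibitem{crossedtwo}
M.~de Jeu, M.~Messerschmidt and M.~Wortel, \emph{Crossed products of Banach algebras.~II}, arXiv:1305.2304.

\bibitem{johnson}
B.~E.~Johnson, \emph{Cohomology in Banach algebras}, Mem. Amer. Math. Soc. \textbf{127} (1972).

\bibitem{palmer}
T.~W.~Palmer, \emph{Banach algebras and the general theory of $*$-algebras. Vol.~I}, Cambridge University Press, Cambridge, 1994.

\bibitem{phillips}
N.~C.~Phillips, \emph{Crossed products of $L^p$ operator algebras and the K-theory of Cuntz algebras on $L^p$ spaces}, arXiv:1309.6406.

\bibitem{runde}
V.~Runde, \emph{Representations of locally compact groups on $QSL_p$-spaces and a $p$-analog of the Fourier--Stieltjes algebra}, Pacific J. Math. \textbf{221} (2005), 379--397.

\bibitem{williams}
D.~P.~Williams, \emph{Crossed products of $C^*$-algebras}, Mathematical Surveys and Monographs, vol.~134, American Mathematical Society, Providence, RI, 2007.

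\end{thebibliography}

\end{document}
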